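# Natural decompositions of derived divided powers and Lie powers, and the integral homology of Eilenberg–Mac Lane spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the derived functors of divided powers and of Lie powers on a shifted complex $C[n]$, naturally in $C$, through unshifted derived functors. For divided powers this gives a natural formula for $H_*(K(A,n);\mathbb Z)$ for every abelian group $A$. Breen, Mikhailov and Touzé conjectured a description of this kind up to a filtration. We show that a filtration is needed only at the prime 2 for odd $n$. For Lie powers we prove Mikhailov's Main Conjecture: the Lie part as stated, and the super-Lie part after a necessary correction of one inequality.

## 1. Introduction

### Conventions

Let $D_{\ge k}\subset D(\mathbb Z)$ consist of the complexes with homology $\pi_*$ in degrees $\ge k$. Tensor products of complexes are derived, and $C/p=C\otimes\mathbb Z/p$.

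For a functor $F$ on free abelian groups, $LF(C)$ is the normalized complex of $F(P)$, where $P$ is a simplicial free abelian group representing $C\in D_{\ge0}$ [DP]. If $F$ takes values in complexes, we take the total complex. Put $L_iF(A,n)=\pi_iLF(A[n])$.

"Natural" refers to functors with values in graded groups or in the ordinary derived category. No higher coherence is claimed.

### Known results

**Divided powers.** The homology of $K(A,n+2)$ is $\bigoplus_d L_{*-2d}\Gamma^d(A,n)$ [DP, Il]. Zakharov [Z] recently proved that this isomorphism is natural in finitely generated $A$. Cartan [Ca] and Decker [De] computed these groups, but their functorial descriptions are infinite presentations.

Closed functorial descriptions of $L_*\Gamma^d(A,n)$ were known:

- over fields [T];
- for $d\le3$ [BP, BM];
- for free $A$, when $n=1$ or $d\le4$ [BMT].

Breen, Mikhailov and Touzé [BMT, §11] conjectured a description for all $A,d,n$, up to a filtration, through simpler derived functors of divided and exterior powers.

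**Lie powers.** The groups $\pi_*L\mathcal L^m(C[n])$ form the $E^1$-term of Curtis's spectral sequence for homotopy groups. For $C=\mathbb Z$ they are classical [S, 6A, Cu], as is the mod $p$ theory [6A, BC]. Mikhailov's Main Conjecture [M, §9] predicts them, and their super-Lie analogues, naturally in $C$. He obtained an unnatural isomorphism in general, a natural one for free abelian groups, and natural splittings for prime $m$.

### New results

For $m\ge1$ consider the sequences
$$\alpha=(a_1,\dots,a_m)=(p^{t_1},\dots,p^{t_m}),\qquad p\text{ prime},\quad t_1\ge\dots\ge t_m\ge0,$$
counting $(1,\dots,1)$ once (compare [BMT, §11]). Let $o(\alpha)$ be the number of distinct entries greater than 1. Put
$$Q_\alpha=(\mathbb Z/p)^{\otimes o(\alpha)},\qquad e(\alpha)=2(a_2+\dots+a_m).$$
In particular $Q_{(1,\dots,1)}=\mathbb Z$.

**Theorem A.** *Let $C\in D_{\ge0}$. The sums below run over families of integers $d_\alpha\ge0$ with $\sum_\alpha a_1(\alpha)d_\alpha=d$.*

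*(a) There is a natural isomorphism*
$$L\Gamma^d(C[2m])\simeq\bigoplus_{(d_\alpha)}\bigotimes_\alpha L\Gamma^{d_\alpha}(C\otimes Q_\alpha)\,[d_\alpha(e(\alpha)+2)].$$

*(b) After inverting 2 there is a natural isomorphism*
$$L\Gamma^d(C[2m-1])\simeq\bigoplus_{(d_\alpha)}\bigotimes_\alpha L\Lambda^{d_\alpha}(C\otimes Q_\alpha)\,[d_\alpha(e(\alpha)+1)].$$
*Integrally, $\pi_*$ of the left side has a natural finite filtration whose associated graded is naturally $\pi_*$ of the right side.*

*(c) The filtration in (b) cannot be removed, already for $m=1$ and $d=4$.*

For a complex $M$ of free abelian groups, let $\mathbb D(M)=\Gamma(M_{\rm even})\otimes\Lambda(M_{\rm odd})$, with the differential of $M$ extended as a divided power derivation. Let $M_k$ be the complex $\mathbb Z\xrightarrow{p}\mathbb Z$ in degrees $k,k-1$. Write ${}_pA$ for the kernel of $p$ on $A$.

**Theorem B.** *Let $n\ge2$.*

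*(a) For all abelian groups $A$ there is a natural isomorphism of integral Pontryagin rings*
$$H_*K(A,n+2)\cong H_*\Big(K(A,n)\times{\prod_{q=p^t>1}}'\,K(A/pA,n)\times K({}_pA,n+1)\Big),$$
*with the regrading given by (4.1). Here $\prod'$ is the weak product over all prime powers.*

*(b) For $p$ odd there is a complex $M=\mathbb Z[n]\oplus\bigoplus_kM_k^{\oplus c_k}$ such that, naturally in free abelian groups $A$,*
$$H_*(K(A,n);\mathbb Z_{(p)})\cong H_*\big(\mathbb D(A\otimes M)\big)\otimes\mathbb Z_{(p)}.$$

Part (a) reduces the homology of every $K(A,n)$, $n\ge 2$, to the cases $n=2,3$, at all primes and with no extension problem. In (b), the $c_k$ are determined by the mod $p$ Poincaré series of $K(\mathbb Z,n)$. Thus Cartan's description by elementary complexes can be made natural at odd primes.

We now set up the notation for Lie powers. For even $n$, let $\mathcal L_{(n)}=\mathcal L$ be the free Lie ring functor. For odd $n$, let $\mathcal L_{(n)}=\mathcal L_s$ be the free graded Lie ring with squares on odd generators. Mikhailov's special functors are given on free groups by [M, §9.1]
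$$\mathcal N^{k;p}(A)=\pi_{2k}\big(L\mathcal L^k(A[2])/p\big),\qquad \mathcal N_s^{k;p}(A)=\pi_{k}\big(L\mathcal L^k(A[1])/p\big).$$
Write $\mathcal N^{k;p}_{(n)}$ for the first if $n$ is even and for the second if $n$ is odd.

Fix a prime $p$. For an integer $h\ge1$ put
$$\deg h=\begin{cases}(p-1)h,&h\text{ even},\\ (p-1)(h+1)-1,&h\text{ odd}.\end{cases}$$
Then
$$\deg h\ge(p-1)h,\qquad h<s\ \Longrightarrow\ \deg h<(p-1)s.\tag{1.1}$$
A word $w=(h_1,\dots,h_r)$ is *admissible* if $h_{j+1}\le h_j+\deg h_j$ for all $j$. Put $\deg w=\sum\deg h_j$.

Let $\mathcal V_r(s)$ be the set of admissible words of length $r$ with $h_1<s$, with $\mathcal V_0(s)=\{\emptyset\}$. For $r\ge1$, let $\mathcal W_r(s)\subset\mathcal V_r(s)$ consist of the words with $h_r$ odd. This is Mikhailov's set $\overline{\mathcal W}^{(p)}_{s,r}$. For odd $p$, his $\lambda_i,\mu_i$ are our $2i-1,2i$.

**Theorem C.** *Let $m,n\ge1$. The outer sums below run over all factorizations $m=kp^r$ with $p$ prime and $r\ge1$. Naturally in $C\in D_{\ge0}$:*

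*(a) The graded group $\pi_*L\mathcal L^m(C[n])$ is isomorphic to $\pi_*$ of*
$$L\mathcal L^m_{(n)}(C)[nm]\ \oplus\bigoplus_{m=kp^r}\ \bigoplus_{w\in\mathcal W_r(nk)}L\mathcal N^{k;p}_{(n)}(C)[nk+\deg w].$$
*On $D_{\ge1}$ this isomorphism comes from a natural isomorphism in $D(\mathbb Z)$.*

*(b) The graded group $\pi_*L\mathcal L_s^m(C[n])$ is isomorphic to $\pi_*$ of*
$$L\mathcal L^m_{(n+1)}(C)[nm]\ \oplus\bigoplus_{m=kp^r}\ \bigoplus_{\substack{w\in\mathcal W_r((n+1)k)\\ h_r\ge m/p}}L\mathcal N^{k;p}_{(n+1)}(C)[(n+1)k+\deg w-m].$$

Part (a) is the Lie part of the Main Conjecture. The super-Lie part is printed in [M] with a different lower bound on the last letter. That bound agrees with ours when $m>2$ is a prime power, but it is wrong in general. For example, it puts a summand $\Lambda^2(A)/3$ into $L_1\mathcal L_s^6(A,1)$, whereas $L_1F(A,1)$ is additive in free $A$ for every $F$.

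## 2. Two splitting principles

Let $K_n=\widetilde{\mathbb Z}[\Delta^n/\partial\Delta^n]$ and $\bar K_n=K_n/p$. For a complex $X$, write $\rho:X\to X/p$ for reduction, $\delta:X/p\to X[1]$ for the connecting map, and $\beta=\rho\delta$ for the Bockstein.

**Lemma 2.1.** *Let $X$ and $Y$ be functors with values in $D(\mathbb Z)$ and $D(\mathbb F_p)$ respectively. A natural linear map $\phi:\pi_*Y\to\pi_{*+1}(X/p)$ determines a natural morphism $Y\to X$ in $D(\mathbb Z)$ inducing $\delta\phi$.*

*Proof.* The functor $\pi_*$ is an equivalence from $D(\mathbb F_p)$ to graded vector spaces. So $\phi$ is a natural morphism $Y[1]\to X/p$. Compose with $\delta$ and desuspend. ∎

The second principle says that natural cycle representatives give a splitting even when they are not additive.

**Lemma 2.2.** *Let $F$ be a functor from free abelian groups to complexes concentrated in degrees $\ge-1$. Let $N_i$ be functors to abelian groups, and let*
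$$z_i:N_i(A)\to Z_{t_i}F(A)$$
*be natural maps of sets into the cycles, with $z_i(0)=0$. Suppose that the induced maps to homology are additive and give an isomorphism $\bigoplus_iN_i[t_i]\cong H_*F$. Then, naturally in $C\in D_{\ge0}$,*
$$\bigoplus_i\pi_*\big(LN_i(C)[t_i]\big)\cong\pi_*LF(C).$$

*Proof.* Let $P$ represent $C$. Then $z_i$ is a pointed simplicial map $N_i(P)\to Z_{t_i}F(P)$. It induces a natural map
$$z_{i*}:\pi_jN_i(P)\to\pi_jZ_{t_i}F(P)\to\pi_{j+t_i}LF(C).$$
For $j\ge1$ this is a homomorphism, because every pointed map induces homomorphisms on homotopy groups. For $j=0$ it factors through the additive map $\pi_0N_i(P)\to\pi_0H_{t_i}F(P)$, so it is again a homomorphism.

Filter the total complex by simplicial degree. This gives a spectral sequence with $E^2_{j,t}=\pi_jH_tF(P)$. If $x\in N_i(P_j)$ has all faces zero, then $z_i(x)$ is a total cycle of filtration $j$. Its class in $E^2$ is the image of $[x]$.

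By hypothesis these images span $E^2$. Hence the spectral sequence degenerates, and $\bigoplus z_{i*}$ is an isomorphism on associated graded groups. The filtration is finite in each degree, so $\bigoplus z_{i*}$ is an isomorphism. ∎

## 3. Divided powers

### Derived indecomposables

A *weighted ring* is a simplicial commutative ring with a grading by nonnegative weights whose weight 0 part is $\mathbb Z$. Such a ring $R$ has a functorial cotriple resolution, degreewise polynomial on generators of positive weight. Let $J$ be the augmentation ideal of this resolution.

The derived indecomposables are $\mathbf q(R)=J/J^2$ [Q]. The functor $\mathbf q$ preserves homotopy colimits, and $\mathbf q(LS(E))\simeq E$, where $S$ is the symmetric algebra. The $J$-adic filtration is finite in each weight and has graded pieces $LS^j(\mathbf qR)$. Consequently:

**(W)** *A map of weighted rings inducing an equivalence on $\mathbf q$ is a filtered equivalence. The same holds after localizing $\mathbb Z$.*

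For $\Gamma$, this filtration is the derived version of the augmentation filtration used in [BM, BMT].

Put $Q_1=\mathbb Z$, $Q_{p^t}=\mathbb Z/p$ for $t\ge1$, and $Q_d=0$ for all other $d$. Let $Q=\bigoplus Q_d$, with $Q_d$ in weight $d$.

**Lemma 3.1.** *Naturally in $C\in D_{\ge0}$, we have $\mathbf q(L\Gamma(C))\simeq C\otimes Q$.*

*Proof.* Let $A$ be free. The map $x\mapsto\gamma_d(x)$ is additive modulo decomposables. We claim that it identifies $A\otimes Q_d$ with the weight $d$ indecomposables, and that $\mathbf q(\Gamma(A))$ has no higher homotopy. Applying the claim degreewise proves the lemma.

Since $\Gamma$ takes sums to tensor products, we may take $A=\mathbb Z$. The first assertion is then the usual formula for $\gcd_{0<i<d}\binom di$. For the second, localize at $p$:
$$\Gamma(\mathbb Z)_{(p)}=\mathbb Z_{(p)}[x_0,x_1,\dots]/(f_0,f_1,\dots),\qquad f_i=x_i^p-c_ix_{i+1}.$$
Here $x_i=\gamma_{p^i}$, and $c_i=(p^{i+1})!/((p^i)!)^p$ has valuation 1.

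The polynomial ring is free over $\mathbb Z_{(p)}[f_0,f_1,\dots]$ on the monomials with all exponents less than $p$. So the quotient is a derived quotient, and $\mathbf q$ is the cone of the linear map $f_i\mapsto-c_ix_{i+1}$. This map is injective. ∎

Write $v:L\Gamma^d(C)\to C\otimes Q_d$ for the projection to indecomposables.

**Lemma 3.2.** *Let $d=p^t>1$ and $k\ge1$. There is a map of sets*
$$\phi_k:\pi_k(C/p)\to\pi_{k+1}\big(L\Gamma^d(C)/p\big),$$
*natural in $C\in D_{\ge0}$, with $v\delta\phi_k=\mathrm{id}$. It is additive if $k\ge2$ or $p$ is odd.*

*Proof.* The simplicial ring $\Gamma(K_1)$ is the bar construction of $\Gamma(\mathbb Z)$. Hence $v$ identifies $\pi_1\Gamma^a(K_1)$ with $Q_a$ for all $a\ge1$.

Suspension is natural in the functor and is an isomorphism for additive functors. Suspending a generator therefore gives a class $g_k\in\pi_k\Gamma^d(K_k)$ such that $pg_k=0$ and $v(g_k)$ is the fundamental class of $\bar K_k$. Choose $u_k\in\pi_{k+1}(\Gamma^d(K_k)/p)$ with $\delta u_k=g_k$.

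Let $P$ represent $C$. We have $\Gamma^d(P)/p=\Gamma^d_{\mathbb F_p}(P/p)$. A class $x\in\pi_k(P/p)$ is a homotopy class of maps $\bar K_k\to P/p$, so we may define $\phi_k(x)=x_*u_k$.

The identity $v\delta\phi_k(x)=x$ holds for the fundamental class of $\bar K_k$. The projection $M_k\to\mathbb Z[k]$ is an isomorphism on $\pi_k(-/p)$, so the identity holds for the generator of $\pi_k(M_k/p)$. Every $x$ is the image of this generator under some map $M_k\to C$. So the identity holds in general.

In the universal case, $\phi_k(x+y)-\phi_k(x)-\phi_k(y)$ lies in
$$\bigoplus_{a+b=d,\ a,b>0}\pi_{k+1}\big(\Gamma^a_{\mathbb F_p}(\bar K_k)\otimes\Gamma^b_{\mathbb F_p}(\bar K_k)\big).$$
The homotopy of these tensor products starts in degree $2k$, so the group vanishes for $k\ge2$. For $k=1$ it is $\bigoplus (Q_a/pQ_a)\otimes_{\mathbb F_p}(Q_b/pQ_b)$. This vanishes for odd $p$, since a power of $p$ is then not a sum of two powers of $p$. ∎

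**Theorem 3.3.** *For $C\in D_{\ge1}$ there is a filtered equivalence of weighted rings*
$$LS(C\otimes Q)\xrightarrow{\ \simeq\ }L\Gamma(C).$$
*It is natural on $D_{\ge2}$. After inverting 2 it is natural on $D_{\ge1}$.*

*Proof.* Let $d=p^t>1$. Since $\pi_0(C/p)=0$, Lemmas 3.2 and 2.1 give a morphism $s_d:C/p\to L\Gamma^d(C)$ such that $vs_d$ is the identity on homotopy groups. If $p=2$ and $\pi_1(C/2)\ne0$, we first replace $\phi_1$ by the linear map agreeing with it on a chosen basis. This is the only unnatural step. Let $s_1$ be the identity.

Represent $s=(s_d)$ by a weight-preserving simplicial map $E\to\Gamma(P)$, where $E$ and $P$ are free models of $C\otimes Q$ and $C$. Extend it to a ring map $S(E)\to\Gamma(P)$. On $\mathbf q$ this induces the equivalence $vs$, so (W) applies.

Homotopic maps have homotopic extensions, so the result is natural whenever $s$ is. Inverting 2 removes the summands $Q_{2^t}$. ∎

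### Proof of Theorem A

For a weighted complex $X=\bigoplus_j X_j$, put $X\langle e\rangle=\bigoplus_j X_j[je]$. In the expressions $LS(-)\langle e\rangle$, $L\Lambda(-)\langle e\rangle$ and $L\Gamma(-)\langle e\rangle$, the $j$-th power is shifted by $je$. The natural décalage isomorphisms [Il, I.4.3.2] read
$$LS(C[1])\simeq L\Lambda(C)\langle1\rangle,\qquad LS(C[2])\simeq L\Gamma(C)\langle2\rangle.$$
The second is multiplicative. Indeed, it comes from the inclusion of the subalgebra $\Gamma(A)\langle2\rangle$ of top-degree cycles in the normalized complex of $S(A\otimes K_2)$.

*(a)* For $C\in D_{\ge0}$ and even $e$, Theorem 3.3 and décalage give natural isomorphisms
$$L\Gamma(C[2])\langle e\rangle\simeq\bigotimes_{q\ge1}LS(C\otimes Q_q[2])\langle qe\rangle\simeq\bigotimes_{q\ge1}L\Gamma(C\otimes Q_q)\langle qe+2\rangle.\tag{3.1}$$
The $j$-th power in the factor indexed by $q$ has weight $jq$.

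Apply (3.1) $m$ times, starting with $L\Gamma(C[2m])$ and $e=0$. The resulting factors are indexed by sequences $(q_1,\dots,q_m)$ and have argument $C\otimes Q_{q_1}\otimes\dots\otimes Q_{q_m}$. This argument vanishes unless all $q_i$ are powers of one prime.

In that case put $a_i=q_i\cdots q_m$. The argument is then $C\otimes Q_\alpha$, the weights are multiplied by $a_1$, and the shift is $2+2(a_2+\dots+a_m)$. Taking weight $d$ proves (a).

*(b)* Apply (3.1) $m-1$ times to $L\Gamma(C[2m-1])$. We obtain a natural tensor product of factors $L\Gamma(C'[1])\langle e\rangle$. By Lemma 3.1, each factor is a naturally filtered complex with associated graded
$$\bigotimes_qLS(C'\otimes Q_q[1])\langle qe\rangle\simeq\bigotimes_qL\Lambda(C'\otimes Q_q)\langle qe+1\rangle.$$
So in weight $d$ the tensor product filtration has the right side of (b) as its associated graded complex.

By Theorem 3.3 each filtered factor splits, possibly unnaturally. Hence the natural spectral sequence of the tensor product filtration degenerates. This proves the integral statement. After inverting 2 the splittings are natural.

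*(c)* Let $A$ be free and $V=A/2A$. For $m=1$, $d=4$ and $C=A$, the right side of (b) has the summand $\Lambda^2A\otimes V$ in degree 3. This summand maps naturally onto $\Lambda^3V$.

By [BMT], the 2-primary part of the torsion group $L_3\Gamma^4(A,1)$ is a natural quotient of $\Gamma^4_{\mathbb F_2}(V)$. For $\dim V=3$, the space $\Gamma^4_{\mathbb F_2}(V)$ is spanned by elements coming from planes in $V$, because
$$xy\,\gamma_2(z)=\big(\gamma_2(x+y)-\gamma_2(x)-\gamma_2(y)\big)\gamma_2(z).$$
Since $\Lambda^3$ vanishes on planes, there is no natural surjection $L_3\Gamma^4(A,1)\to\Lambda^3V$. ∎

## 4. Proof of Theorem B

We first extend Zakharov's naturality statement to all abelian groups $A$. Let $n\ge2$ and let $P$ be a simplicial abelian group of type $K(A,n)$. Since $H_{n+1}(K(A,n))=0$, there is a unique morphism $A[n]\to\mathbb Z[P]$ in $D(\mathbb Z)$ inducing the Hurewicz isomorphism. By uniqueness it is natural. Hence so is its multiplicative extension $LS(A[n])\to\mathbb Z[P]$.

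To see that this is an equivalence, take $P=\widetilde{\mathbb Z}[X]$ with $X$ a Moore space. The morphism is represented by $x\mapsto[x]-1$ for $x\in X$. Its extension is $\mathbb Z[SP^\infty X]\to\mathbb Z[P]$, which is an equivalence by the Dold–Thom theorem.

*(a)* Décalage and Theorem 3.3 give natural multiplicative isomorphisms
$$LS(A[n+2])\simeq L\Gamma(A[n])\langle2\rangle\simeq LS(A[n])\langle2\rangle\otimes\bigotimes_{q=p^t>1}LS\big((A\otimes\mathbb Z/p)[n]\big)\langle2q\rangle.\tag{4.1}$$
In $D(\mathbb F_p)$, and hence in $D(\mathbb Z)$, the complex $A\otimes\mathbb Z/p$ is naturally $A/pA\oplus{}_pA[1]$. The Eilenberg–Zilber theorem now gives (a).

*(b)* Localize at the odd prime $p$, and let $A$ be free. For $C\in D_{\ge1}$ and even $e$, Theorem 3.3 gives, naturally,
$$LS(C[2])\langle e\rangle\simeq\bigotimes_{t\ge0}LS(C\otimes Q_{p^t})\langle p^t(e+2)\rangle.$$
Iterate this, using $\mathbb Z/p\otimes\mathbb Z/p\simeq\mathbb Z/p\oplus\mathbb Z/p[1]$. We find that $LS(A[n])$ is naturally the tensor product of $\mathbb D(A[n])$ with factors of the forms
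$$L\Lambda(A/p)\langle e+1\rangle\qquad\text{and}\qquad L\Gamma(A/p)\langle e\rangle\qquad(e>0\text{ even}).$$

Recall that $L\Lambda$ and $LS$ of a two-term complex of free groups are naturally its Koszul complexes [K; BM, §2]. So a factor of the first kind is $\mathbb D(A\otimes M_{e+2})$. Likewise the weighted ring $R=\Gamma(A)\otimes_{S(A)}LS(A/p)$ satisfies $R\langle e\rangle\simeq\mathbb D(A\otimes M_{e+1})$.

To treat a factor of the second kind, use the natural map $R\to L\Gamma(A/p)$ induced by $A\to A/p$ and $S\to\Gamma$. Lemma 2.1, applied to $\phi_1$ for $C=A/p$, also gives natural maps $A/p[1]\to L\Gamma^{p^t}(A/p)$. Together these define
$$R\otimes\bigotimes_{t\ge1}LS(A/p[1])\to L\Gamma(A/p),$$
where the generators of the $t$-th factor have weight $p^t$.

This map is an equivalence on $\mathbf q$. In weight 1 that is clear. In weight $p^t$ the target is $A/p\otimes\mathbb Z/p$. Its $\pi_0$ comes isomorphically from $R$, and its $\pi_1$ from the $t$-th factor. By (W), a factor of the second kind is therefore the tensor product of $R\langle e\rangle$ and factors of the first kind. Since $\mathbb D$ takes sums to tensor products, (b) follows. ∎

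## 5. Lie powers of a free abelian group

To apply Lemma 2.2, we need the free case of Theorem C(a), treated in [M, §13], in a form realized by specific operations. We derive that form from two classical facts.

**The Hilton–Milnor decomposition** ([S]; see [M, §2]). Naturally in free modules $X_i$,
$$\mathcal L\Big(\bigoplus X_i\Big)\cong\bigoplus_b\mathcal L(X_b).$$
Here $b$ runs over the basic products and $X_b$ is the corresponding tensor product of the $X_i$.

**The homotopy of $\mathcal L(\bar K_s)$** ([6A, S, Cu]; see [M, §5]). Suppose that $h<s$, or that $h=s$ and $ps$ is even. There is a class $\nu_h\in\pi_{s+\deg h}\mathcal L^p(\bar K_s)$. It defines an operation $y\mapsto y\nu_h$ on $\pi_s$ of simplicial Lie algebras over $\mathbb F_p$. Write $y\nu_w=y\nu_{h_1}\cdots\nu_{h_r}$, and let $\iota$ be the fundamental class. For $s\ge1$, a basis of $\pi_*\mathcal L(\bar K_s)$ is given by the following classes, with $w$ admissible and possibly empty:

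- if $ps$ is even, the $\iota\nu_w$ with $h_1\le s$;
- if $ps$ is odd, the $\iota\nu_w$ with $h_1<s$ and the $[\iota,\iota]\nu_w$ with $h_1\le2s$.

Moreover, for odd $h<s$, the class $\beta(\iota\nu_{h+1})$ is a nonzero multiple of $\iota\nu_h$.

(The basis is often stated for the free restricted Lie algebra $\mathcal R$, with extra final letters $0$ representing $p$-th powers. Since $\mathcal R^m/\mathcal L^m\cong\mathcal R^{m/p}$ via the $p$-th power, deleting those words gives the form above.)

**Lemma 5.1.** *Let $G$ be a simplicial Lie ring, degreewise free as an abelian group. Let $y\in\pi_s(G/p)$ and $h<s$.*

1. *The operation $y\mapsto y\nu_h$ is additive.*
2. *$[u,y\nu_h]=0$ for every $u\in\pi_*(G/p)$.*
3. *If $h$ is odd, then $\beta(y\nu_{h+1})=c\,y\nu_h+c'\,\mathrm{ad}(y)^{p-1}(\beta y)$, where $c\ne0$ and $c'$ depend only on $p,s,h$.*

*Proof.* We check each statement in the universal example. By (1.1), $s+\deg h<ps$.

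(1) The cross-effect in $\mathcal L^p(\bar K_s\oplus\bar K_s)$ is a sum of copies of $\bar K_s^{\otimes p}$. Its homotopy lies in degree $ps$.

(2) Let $u$ have degree $a$. The part of $\mathcal L(\bar K_a\oplus\bar K_s)$ of biweight $(1,p)$ is $\bar K_a\otimes\bar K_s^{\otimes p}$. Its homotopy lies in degree $a+ps$.

(3) The universal example is $G=\mathcal L(P)$, where $P$ corresponds to $M_s$. Degreewise, $P=K_s\oplus K_{s-1}$. Its simplicial operators differ from those of the direct sum by maps $K_s\to K_{s-1}$ divisible by $p$.

Grade $\mathcal L^p(P)$ by the number $j$ of factors from $K_{s-1}$. The component of the differential that raises $j$ by $i$ is divisible by $p^i$. The class $y\nu_{h+1}$ has a representative with $j=0$, so its Bockstein has components only for $j=0$ and $j=1$. The first is the Bockstein computed in $\mathcal L^p(K_s)$. The second lies in $\pi_*(\bar K_s^{\otimes(p-1)}\otimes\bar K_{s-1})$, which is spanned by $\mathrm{ad}(y)^{p-1}(\beta y)$. ∎

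Now fix $n\ge1$ and a free abelian group $A$. Put $G=\mathcal L(A\otimes K_n)$ and $\bar G=G/p$, with weight $m$ parts $G^m$ and $\bar G^m$.

The normalized complex of $(A\otimes K_n)^{\otimes m}$ vanishes above degree $nm$, and its only homology is $A^{\otimes m}$ in that degree. Hence the normalized complexes of $G^m$ and $\bar G^m$ also vanish above this *top degree* $nm$. Their top homotopy groups embed in $A^{\otimes m}$ and $(A/p)^{\otimes m}$.

For a word $w$ ending in an odd letter, let $w^+$ be obtained by adding 1 to that letter.

**Proposition 5.2.** *Naturally in $A$:*

1. *$\pi_{nm}G^m=\mathcal L^m_{(n)}(A)$ and $\pi_{nm}\bar G^m=\mathcal N^{m;p}_{(n)}(A)$.*
2. *For fixed $p$, the maps $x\mapsto x\nu_w$ are additive and give an isomorphism*
$$\bigoplus_{m=kp^r,\ r\ge0}\ \bigoplus_{w\in\mathcal V_r(nk)}\mathcal N^{k;p}_{(n)}(A)[nk+\deg w]\cong\pi_*\bar G^m.$$
3. *With $p$ ranging over all primes, the maps $x\mapsto\delta(x\nu_{w^+})$ are additive and give an isomorphism*
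$$\bigoplus_{m=kp^r,\ r\ge1}\ \bigoplus_{w\in\mathcal W_r(nk)}\mathcal N^{k;p}_{(n)}(A)[nk+\deg w]\cong\pi_{*<nm}G^m.$$

*Proof.* Everything commutes with filtered colimits, so we may choose a finite basis of $A$. The Hilton–Milnor decomposition gives $\bar G\simeq\bigoplus_b\mathcal L(\bar K_{s})$, where $s$ is $n$ times the weight of $b$.

For each $b$, call the following classes *top classes*:

- if $ps$ is even: $b,\ b\nu_s,\ b\nu_s\nu_{ps},\dots$;
- if $ps$ is odd: $b,\ [b,b],\ [b,b]\nu_{2s},\ [b,b]\nu_{2s}\nu_{2ps},\dots$.

The classical basis consists exactly of the $x\nu_w$ with $x$ a top class, of weight $k$ say, and $w\in\mathcal V_r(nk)$ for some $r\ge0$. By admissibility, each letter of such a $w$ is smaller than the degree of the class it acts on. So by (1.1), $x\nu_w$ lies below the top degree if $w\neq\emptyset$. The top classes therefore form a basis of $\bigoplus_k\pi_{nk}\bar G^k$.

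In the tensor algebra on $(A/p)[n]$, the class $b$ maps to an iterated graded commutator. The other top classes map to nonzero multiples of its powers, as one sees in the universal case $\mathcal L(\bar K_s)$. Their span depends only on the parity of $n$. This proves the second half of (1). Together with Lemma 5.1(1), it also proves (2).

The free Lie ring is a saturated subgroup of the tensor algebra, so $\pi_{nm}G^m$ is saturated in $A^{\otimes m}$. Rationally it is spanned by the graded commutators in $A[n]$. By the Poincaré–Birkhoff–Witt theorem for graded Lie algebras with squares [N, Ch. 8], applied modulo every prime, $\mathcal L^m_{(n)}(A)$ is also a saturated subgroup. It has the same rational span, so the two coincide. This completes (1).

For (3), fix $p$, and let $x\in\pi_{nk}\bar G^k$ and $w\in\mathcal W_r(nk)$. Write $x\nu_w=y\nu_{h_r}$. The class $\beta y$ lies below the top degree, so it is central by (2) and Lemma 5.1(2). Lemma 5.1(3) now gives
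$$\beta(x\nu_{w^+})=c\,x\nu_w,\qquad c\ne0\text{ independent of }x.\tag{5.1}$$

For $t<nm$, write $\pi_t\bar G^m=O\oplus E$, according to whether the last letter of the word is odd or even. By (5.1), $O\subset\operatorname{im}\beta$ and $\beta$ is injective on $E$. Since $\operatorname{im}\beta\subset\operatorname{im}\rho\subset\ker\beta$, all three equal $O$ in degree $t$.

The group $H=\pi_tG^m$ is killed by $m$, because multiplication by $m$ on $\mathcal L^m$ factors through $\otimes^m$ (Dynkin–Specht–Wever). The equality $\operatorname{im}\beta=\operatorname{im}\rho$ says that $H={}_pH+pH$. Hence $pH=p^2H$, and the $p$-primary part of $H$ is killed by $p$. So $\rho$ maps that part isomorphically onto $O$. Now (5.1) and (2) prove (3). ∎

## 6. Proof of Theorem C

### The Lie case

An element $x\in\pi_{nk}\bar G^k$ has a *unique* normalized cycle representative, because there are no normalized chains above the top degree. It therefore determines a map of simplicial Lie algebras
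$$\hat x:\mathcal L(\bar K_{nk})\to\bar G,$$
strictly naturally in $A$. Fix a cycle $c_w$ representing $\iota\nu_w$ and put $z_w(x)=\hat x(c_w)$. This is a natural cycle representing $x\nu_w$, and $z_w(0)=0$.

Apply Lemma 2.2 to the normalized complex $F(A)=N\bar G^m$, using Proposition 5.2(2). By the Eilenberg–Zilber theorem, $LF(C)\simeq L\mathcal L^m(C[n])/p$. For fixed $p$ we obtain a natural isomorphism
$$\pi_*\big(L\mathcal L^m(C[n])/p\big)\cong\bigoplus_{m=kp^r,\ r\ge0}\ \bigoplus_{w\in\mathcal V_r(nk)}\pi_*\big(L\mathcal N^{k;p}_{(n)}(C)[nk+\deg w]\big).\tag{6.1}$$

For the integral statement take
$$F(A)=NG^m\otimes(\mathbb Q\to\mathbb Q/\mathbb Z),$$
with $\mathbb Q$ in degree 0. The natural map $NG^m\to F(A)$ is a quasi-isomorphism. For each $p$, the inclusion $\frac1p\mathbb Z/\mathbb Z\subset\mathbb Q/\mathbb Z$ gives a natural chain map $N\bar G^m[-1]\to F(A)$ inducing $\pm\delta$.

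Consider the top cycles $\mathcal L^m_{(n)}(A)$ together with the images of the cycles $z_{w^+}(x)$. By Proposition 5.2(1) and (3), they satisfy the hypotheses of Lemma 2.2. This gives the natural isomorphism in (a).

Now let $C\in D_{\ge1}$, so that $\pi_0L\mathcal N^{k;p}_{(n)}(C)=0$. Then the maps induced by $z_{w^+}$ into $\pi_*(L\mathcal L^m(C[n])/p)$ are linear in all degrees. Lemma 2.1 realizes their composites with $\delta$ by natural morphisms in $D(\mathbb Z)$. The map from the top summand is already a chain map. This completes (a).

### The super-Lie case

We deduce (b) from (a) by cancellation in the category of functors $D_{\ge0}\to\mathrm{Ab}$.

**Lemma 6.1.** *Let $T$ be a finite direct sum of functors of the form $\pi_tL\mathcal N^{k;p}_{(n)}$. If $T\oplus X\cong T\oplus Y$, then $X\cong Y$.*

*Proof.* It suffices to treat a single summand $T=\pi_tL\mathcal N$. The functor $\mathcal N$ is a functor of $A/p$ of degree at most $k$, and it commutes with filtered colimits.

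The complex $C/p$ is a sum of copies of various $\mathbb F_p[j]$, and those with $j>t$ do not affect $T(C)$. Hence $T(C)$ is generated by elements supported on at most $k$ summands, each with $j\le t$. Each such summand is hit by the reduction of a map $M_j\to C$, or of a map $\mathbb Z\to C$ if $j=0$.

It follows that $T(C)$ is generated by the images of $T(U)$ under maps $U\to C$, where
$$U=(\mathbb Z\oplus M_1\oplus\dots\oplus M_t)^{\oplus k}.$$
The group $T(U)$ is finite, so the ring $\mathrm{End}(T)$ is finite. Thus $T$ is a finite sum of objects with local endomorphism rings, and we may assume that $\mathrm{End}(T)$ is local.

We finish with the usual Krull–Schmidt argument. Let $f:T\oplus X\to T\oplus Y$ have inverse $g$. In matrix notation, $g_{11}f_{11}+g_{12}f_{21}=1$, so either $f_{11}$ or $f_{11}+g_{12}f_{21}$ is a unit. After a row operation we may assume that $f_{11}$ is a unit. Gaussian elimination then gives $X\cong Y$. ∎

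Fix $n$ and, for now, $p$. For $w\in\mathcal V_r((n+1)k)$ put
$$T_{k,w}(C)=\pi_*\big(L\mathcal N^{k;p}_{(n+1)}(C)[(n+1)k+\deg w]\big).$$
Say that the pair $(k,w)$ has *weight* $kp^r$. Call it *high* if $r=0$ or $h_r\ge kp^{r-1}$.

**Lemma 6.2.** *Concatenation $w=uu'$ is a bijection between the pairs $(k,w)$ and the data consisting of a high pair $(k,u)$, of some weight $l$, and a word $u'\in\mathcal V_i(l)$ for some $i\ge0$. The pair $(k,w)$ is high exactly when $u'$ is empty.*

*Proof.* Call the letter $h_j$ *low* if $h_j<kp^{j-1}$. In that case (1.1) gives $h_{j+1}\le h_j+\deg h_j<kp^j$, so the next letter is also low. Cut $w$ just before its first low letter. This gives the unique factorization.

Conversely, suppose that $(k,u)$ is high and $u$ has last letter $h_j$. Then $h_j+\deg h_j\ge ph_j\ge l$, so any $u'\in\mathcal V_i(l)$ may follow $u$. If $u$ is empty, then $l=k$ and $\mathcal V_i(k)\subset\mathcal V_i((n+1)k)$. ∎

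We claim that, naturally in $C$,
$$\pi_*\big(L\mathcal N_s^{l;p}(C[n])[l]\big)\cong\bigoplus_{(k,u)\text{ high of weight }l}T_{k,u}(C).\tag{6.2}$$
We use induction on $l$, and compute $\pi_*(L\mathcal L^l(C[n+1])/p)$ by (6.1) in two ways.

- For the complex $C$ with shift $n+1$, it is the sum of the $T_{k,w}$ over all pairs of weight $l$.
- For the complex $C[n]$ with shift $1$, it is the left side of (6.2) plus terms indexed by nonempty words. By induction and Lemma 6.2, those terms add up to the sum of the $T_{k,w}$ over the pairs of weight $l$ that are not high.

Cancelling in each degree by Lemma 6.1 proves (6.2).

Finally, compute $\pi_*L\mathcal L^m(C[n+1])$ by part (a) in the same two ways. Using (6.2) and Lemma 6.2 for each prime, we get
$$\pi_*\big(L\mathcal L^m_{(n+1)}(C)[(n+1)m]\big)\oplus\bigoplus_{\text{all}}T_{k,w}\ \cong\ \pi_*\big(L\mathcal L_s^m(C[n])[m]\big)\oplus\bigoplus_{\text{not high}}T_{k,w}.$$
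Both sums run over primes $p$ and pairs of weight $m$ whose word is nonempty and ends in an odd letter. Such a pair is high exactly when $h_r\ge m/p$. Cancelling once more and shifting by $-m$ proves (b). ∎
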